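# Dyonic membrane webs from self-dual 3-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dyonic membrane of D=8 supergravity is a self-dual IIB 3-brane wound on one cycle of a torus. We extend this correspondence, with full back-reaction, to membranes with mutually non-local charges and to webs of them. These configurations obey a known equation of Monge–Ampère type, whose solvability has been disputed on perturbative grounds. We prove that it has a unique asymptotically flat solution for smooth 3-brane sources of any strength, smeared over the torus or not. We prove the same for infinitely thin D=8 webs that obey an integrability condition in the transverse space. We also prove that there is no solution for a junction concentrated at one transverse point. The same analysis excludes fully localized (p,q) string junctions, and gives a fully localized, asymptotically flat solution for every (p,q) five-brane web.

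## 1. Introduction

Electromagnetic duality in $D=4k$ dimensions acquires a geometrical meaning when the theory comes from a self-dual theory on a two-torus [1]. Green, Lambert, Papadopoulos and Townsend [2] showed that the charged solutions share this origin. In particular, the D=8 dyonic membrane of [3] is the IIB 3-brane, with winding numbers equal to its magnetic and electric charges. Their membrane solutions depend on one harmonic function. All the membranes in a given solution are therefore parallel and have proportional charges, and the 3-brane is smeared over the torus. In this paper we ask which more general systems of wound 3-branes have a supergravity solution.

In the probe approximation the answer is well known. Branes with different charges preserve a quarter of the supersymmetry if their directions in a plane are correlated with their charges, and they can then be joined into webs [4]. The local form of the back-reacted fields is also known [5,6,7]. It involves a Kähler metric in two complex dimensions which depends on $n$ transverse coordinates and satisfies a non-linear equation. For 3-branes, $n=4$.

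Whether this equation can be solved with given sources has been less clear. Gomberoff, Kastor, Marolf and Traschen [6] assumed solvability for smooth sources. They found that second-order perturbation theory diverges for thin sources when $n\ge4$, and suggested that localized solutions exist only for $n\le3$, in line with the analysis of partly smeared branes by Marolf and Peet [8]. Lunin [7] attributed the divergence to the choice of expansion, and argued from a multipole series that every allowed source gives a unique solution. Restrictions have since been found from a near-brane expansion [9] and for diagonal metrics [10], and exact solutions are known in near-horizon limits [11,12]. For the asymptotically flat problem, recent work on these and related equations still relies on perturbative arguments [12,13].

We shall establish three results without perturbation theory.

- **(I)** For $n\ge3$, a smooth source of any strength has a unique solution. The 3-brane need not be smeared over the torus.
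- **(II)** For $n=3,4$, an infinitely thin web has a unique solution, smooth away from the branes, provided that an explicit function $A(y)$ of the transverse position is slightly better than locally integrable. In D=8 this covers any number of straight membranes with arbitrary charges at distinct transverse points, and any web spread over a transverse circle or sphere. For $n=3$ the condition always holds.
- **(III)** For $n\ge4$, a junction at a single transverse point has no solution, even locally.

For webs, this proves the dichotomy suggested in [6]. The claim of [7] holds in cases (I) and (II) but fails in case (III).

The Hölder estimate in section 3 adapts the Evans–Krylov method, using the observation of Collins that a concave function of the determinant is a supersolution [14]. The main new ingredients are the two-sided bound of section 3, the gradient and interior bounds of section 4, and the obstruction of section 5. We end with the D=11 and IIA interpretation of the solutions.

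## 2. $\mathbb T^2$-reduction of holomorphic 3-branes

Let $z^a=x^a+i\theta^a$ $(a=1,2)$ and $y\in\mathbb E^n$. We write $\partial_a=\partial/\partial x^a-i\,\partial/\partial\theta^a$, and $\partial_{\bar a}$ for its conjugate. Let $g_{a\bar b}(z,y)$ be a Kähler metric for each $y$, with Kähler form $\omega$ and determinant $H$. For $n=4$ consider

$$
\begin{aligned}
ds^2_{(10)}&=H^{-1/2}\big[ds^2(\mathbb M^2)+g_{a\bar b}\,dz^ad\bar z^b\big]+H^{1/2}ds^2(\mathbb E^4),\\
F_5&=(1+*)\big[d(H^{-1}\omega)\wedge\epsilon(\mathbb M^2)\big].
\end{aligned}\tag{2.1}
$$

We take the following result from [5,6,7]. With $F_5$ suitably normalized, (2.1) is a solution of IIB supergravity preserving eight supercharges if

$$
\Delta_y\,g_{a\bar b}+\partial_a\partial_{\bar b}H=-J_{a\bar b}.\tag{2.2}
$$

The source $J$ is a non-negative closed (1,1)-form for each $y$. For a 3-brane on the curve $c(z)=0$ at $y=0$, it is proportional to $\partial\bar\partial\log|c|\;\delta(y)$. Other branes obey (2.2) with other values of $n$, so we keep $n\ge3$ general.

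Now let $\theta^a$ be coordinates on $\mathbb T^2$, and let $g_{ab}=\partial_a\partial_bK$ be real and independent of them. The torus metric $H^{-1/2}g_{ab}$ has unit determinant, and each term of $F_5$ has exactly one leg on the torus. Hence (2.1) lies within the Kaluza–Klein ansatz of [2], and it reduces to

$$
\begin{aligned}
ds^2_{(8)}&=H^{-1/2}\big[ds^2(\mathbb M^2)+g_{ab}\,dx^adx^b\big]+H^{1/2}ds^2(\mathbb E^4),\\
\tau&=\frac{g_{12}+iH^{1/2}}{g_{11}} .
\end{aligned}\tag{2.3}
$$

The 4-form and its dual are the coefficients of $d\theta^1$ and $d\theta^2$ in $F_5$. We require $g$ to approach the unit matrix at infinity, so that $\langle\tau\rangle=i$. Other vacua are reached by an $Sl(2;\mathbb R)$ transformation, since our proofs do not use charge quantization.

A web is specified by a convex function

$$
\varphi(x)=\max_j\,(m_j\cdot x-c_j),\tag{2.4}
$$

where the $m_j$ are finitely many integer vectors. We denote their convex hull by $P$. The edges of the web are the segments and rays on which $\varphi$ is not smooth. If the gradient jumps by $q$ across an edge, then $\partial_a\partial_b\varphi=q_aq_b\,\delta(q\cdot x-c)$ there. This describes 3-branes on the lines $q\cdot z={\rm const}$, with winding vector $(-q_2,q_1)$. By [2], the edge is a dyonic membrane with the corresponding charges. Charge is conserved at each vertex because the jumps around it sum to zero.

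Finitely many webs, distributed in $\mathbb E^n$ according to finite positive measures $\rho_i$, give the source

$$
J_{ab}=\partial_a\partial_bf,\qquad f=\sum_i\varphi_i(x)\,\rho_i(y).\tag{2.5}
$$

For one straight edge with unit normal $\hat q=(\cos\xi,-\sin\xi)$, equation (2.2) is solved by $g=1+(H-1)\hat q\hat q^T$, where $H$ is a harmonic function of $(\hat q\cdot x,y)$. Then (2.3) is the dyonic membrane of [2,3].

In general we put $g=1+\gamma$. The Kähler condition turns (2.2) into

$$
\Delta\gamma+\partial\bar\partial\det\gamma=-J,\tag{2.6}
$$

where $\Delta$ is the Laplacian in all the variables $X=(z,y)$. The solutions of [2] have $\det\gamma=0$. Below, $G$ and $\Gamma$ are the Green's functions of $-\Delta_y$ and $-\Delta$, and $C$ denotes a constant that may change from line to line.

## 3. Smooth 3-brane sources

Let $J$ be smooth, closed and non-negative on $\mathbb C^2\times\mathbb E^n$, with $n\geq3$. Suppose that it is bounded together with each of its derivatives, and that it vanishes for large $|y|$. An example is a 3-brane on an algebraic curve in $\mathbb E^2\times\mathbb T^2=(\mathbb C^*)^2$, smoothed on an arbitrarily small scale. Choose a smooth function $\sigma(y)$ of compact support such that $J\le\sigma$ as matrices, and put $V=G*\sigma$. We shall show the following.

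**(I)** *Equation (2.2) has a smooth Kähler solution with*

$$
1\le g\le1+V(y).\tag{3.1}
$$

*It is the only smooth, uniformly positive Kähler solution with $|g-1|\le C/(1+|y|)$.*

By uniqueness, the solution is periodic in $\theta$ whenever $J$ is.

It is convenient to start from the regulated equation

$$
\Delta_yg+\partial\bar\partial H=\mu(g-1)-J,\qquad0<\mu\le1.\tag{3.2}
$$

For $2\times2$ matrices define $B\circ B'=\det(B+B')-\det B-\det B'$, and set

$$
L=\Delta_y+g\circ\partial\bar\partial .\tag{3.3}
$$

This operator is elliptic, and it is of divergence form because $g$ is Kähler. We write $|\nabla v|_L^2$ for its quadratic form, which is at least $|\nabla v|^2$ when $g\ge1$.

Given a constant unit vector $e$, choose unitary coordinates with first axis along $e$, and put $v=g_{1\bar1}$ and $w=g_{1\bar2}$. The Kähler condition gives

$$
\partial_1g_{2\bar2}=\partial_2w,\qquad\partial_{\bar1}w=\partial_{\bar2}v,\qquad\partial_1\partial_{\bar1}g=\partial\bar\partial v .
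$$

On expanding $\partial_1\partial_{\bar1}H$, the $1\bar1$ component of (3.2) therefore becomes

$$
Lv+2\,{\rm Re}(\partial_{\bar1}v\,\partial_2w)-|\partial_2v|^2-|\partial_1w|^2=\mu(v-1)-J_{1\bar1}.\tag{3.4}
$$

Equivalently,

$$
\begin{aligned}
L_ev&\equiv Lv+2\,{\rm Re}\big[\partial_2(w\,\partial_{\bar1}v)-\partial_{\bar1}(w\,\partial_2v)\big]\\
&=|\partial_1w|^2-|\partial_2v|^2+\mu(v-1)-J_{1\bar1}.
\end{aligned}\tag{3.5}
$$

The operator $L_e$ is also of divergence form. Its extra coefficients are antisymmetric, so it has the same quadratic form as $L$. Computing $\Delta_yH$ from (3.2) gives

$$
LH=2\sum_i\det(\partial g/\partial y^i)+g\circ\big[\mu(g-1)-J\big].\tag{3.6}
$$

*The two-sided bound.* Let $g$ be a uniformly positive solution of (3.2), bounded together with all its derivatives. We claim that it obeys (3.1). We may assume that any extremum under discussion is attained, by passing to a limit of translates of $g$, $J$, $\sigma$ and $V$.

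Suppose that $v-1-V$ has a positive maximum. The $z$-derivatives of $v$ vanish there, so (3.4) gives

$$
L(v-1-V)=|\partial_1w|^2+\mu(v-1)+\sigma-J_{1\bar1}>0 ,
$$

which is impossible.

Suppose next that the least eigenvalue of $g$ has a minimum $\lambda_*<1$. Choose axes in which $g={\rm diag}(\lambda_*,\lambda_2)$ at that point. There $\nabla v=0$ and $Lv\ge0$, while (3.4) gives $Lv<|\partial_1w|^2$. The function $\det(g-\lambda_*)$ is non-negative and vanishes at the point, so

$$
0\le L\det(g-\lambda_*)\le(\lambda_2-\lambda_*)Lv-\lambda_2|\partial_1w|^2\le\lambda_2\big(Lv-|\partial_1w|^2\big).
$$

This is again a contradiction, and (3.1) follows.

*Derivative bounds.* We now show that a bound $1\le g\le\Lambda$ on a ball controls all derivatives of $g$ on a smaller ball, uniformly in $\mu$.

Equation (3.5) gives $L_e\exp v\ge-C$. The eigenvalues of $g^{-1}\partial g/\partial y^i$ are real, so $\det(\partial g/\partial y^i)\le(\partial H/\partial y^i)^2/4H$. Equation (3.6) then gives $L\exp(-H)\ge-C$.

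For any two points, $H(X)-H(X')=\bar g\circ[g(X)-g(X')]$, where $\bar g$ is the mean of the two matrices. By the Motzkin–Wasow lemma [15, Lemma 17.13], the adjugate of $\bar g$ is a combination of the projectors onto a fixed finite set of unit vectors $e_j$, with coefficients between two positive constants. The set can be chosen so that the functions $v_j=g(e_j,\bar e_j)$ determine $g$. With $v_0=-H$ we thus have

$$
\sum_{j\ge0}\beta_j\,[v_j(X)-v_j(X')]=0,\qquad C^{-1}\le\beta_j\le C.\tag{3.7}
$$

Let $M_j(r)$ be the supremum of $v_j$ on a ball $B_r$, and let $\Omega(r)$ be the sum of the oscillations of the $v_j$ there. Apply the weak Harnack inequality [15, Theorem 8.18] to $\exp M_j(4r)-\exp v_j$. It bounds the mean of $M_j(4r)-v_j$ over $B_{2r}$ by $C[M_j(4r)-M_j(r)+r^2]$. Choosing $X'$ in (3.7) to minimize each $v_j$ in turn, we also find

$$
\Omega(4r)\le C\sum_j\,[M_j(4r)-v_j(X)]\qquad\text{for all }X\in B_{4r}.
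$$

Averaging over $B_{2r}$ gives $\Omega(4r)\le C[\Omega(4r)-\Omega(r)+r^2]$. This implies a Hölder bound on $g$ [15, Lemma 8.23].

For higher derivatives, take a cutoff $\zeta$ and put $k=\Gamma*(\zeta\det\gamma)$ and $B=\gamma-\partial\bar\partial k$. Where $\zeta=1$,

$$
\Delta B=\mu\gamma-J,\qquad\Delta k+\det(B+\partial\bar\partial k)=0 .
$$

The first equation makes $B$ two derivatives smoother than $\gamma$. The second has linearization $L$, so Schauder theory makes $\partial\bar\partial k$ as smooth as $B$. Iteration bounds all derivatives.

*Existence.* Put $\ell=(\mu-\Delta)^{-1}J$ and consider, for $0\le t\le1$,

$$
(\Delta-\mu)\chi+\det\gamma=0,\qquad\gamma=t\ell+\partial\bar\partial\chi .\tag{3.8}
$$

This implies (3.2) with source $tJ$. Consider the set of $t$ for which (3.8) has a solution $\chi$, bounded in $C^{2,\alpha}$ on the whole space, with $g$ uniformly positive. Schauder theory bounds all derivatives of such a solution, so the estimates above apply to it.

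The set contains $t=0$. It is open because the linearization $L-\mu$ is invertible from $C^{2,\alpha}$ to $C^\alpha$ [16, ch. 4]. It is closed because our estimates bound $\gamma$, and hence $\chi=(\mu-\Delta)^{-1}\det\gamma$, with all derivatives and uniformly in $t$. It therefore contains $t=1$. The bounds on $g$ are independent of $\mu$, so a subsequence converges as $\mu\to0$ to the required solution.

*Uniqueness.* Given two solutions, let $s=\det\gamma-\det\gamma'$. Since $|s|\le C(1+|y|)^{-2}$ and $n\ge3$, the mean of $|s|$ over any ball of radius $R$ is at most $CR^{-2}$. Summing over dyadic shells shows that

$$
k(X)=\int\big[\Gamma(X-X')-\Gamma(X')\big]\,s(X')\,dX'
$$

converges and grows at most logarithmically.

By (2.6), $\gamma-\gamma'-\partial\bar\partial k$ is harmonic. Its smoothed means over large balls tend to zero, so it vanishes. The equation $\Delta k+s=0$ now reads $\bar Lk=0$, where $\bar L$ is built from $(g+g')/2$. By the Krylov–Safonov estimate [15, Corollary 9.24], a non-constant entire solution grows at least like a positive power. Hence $k$ is constant and $g=g'$.

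## 4. Dyonic membrane webs from self-dual 3-branes

We now take $n=3$ or $4$ and consider the infinitely thin sources (2.5). Everything is independent of $\theta$, so $X=(x,y)$ and $\Gamma\propto|X|^{-n}$. The symbol $\partial$ now means an $x$-derivative.

Let the $\rho_i$ be supported in a compact set $Z$ of zero volume, such as a collection of points, circles or spheres. Let $S$ be the support of $J$. Define

$$
U_i=G*\rho_i,\qquad U=\sum_iU_i,\qquad A(y)={\rm area}\Big(\sum_iU_i(y)P_i\Big),\tag{4.1}
$$

where the last sum is a Minkowski sum.

**(II)** *Suppose that $A\in L^s_{\rm loc}$ for some $s>1$. Then there is exactly one Hessian $g$ with the following properties.*

*(a) It is smooth off $S$, with $g\ge1$. Both $g$ and $H$ are locally integrable, and (2.2) holds in the sense of distributions.*

*(b) It tends to 1 as the distance from $S$ tends to infinity.*

*(c) For $y\notin Z$ it obeys the sum rule*

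$$
\int d^2x\,\det(g-1)=A(y).\tag{4.2}
$$

For straight membranes with gradient jumps $q_i$, the $P_i$ are segments and

$$
A=\sum_{i<j}|q_i\times q_j|\,U_iU_j .\tag{4.3}
$$

Here $q_i\times q_j$ is the Dirac pairing of the charges, or equivalently the intersection number of the two cycles on the torus. If the membranes lie at distinct points $y_i\in\mathbb E^4$, then $A=O(|y-y_i|^{-2})$ and the hypothesis holds. It also holds for any web spread uniformly over a circle or a sphere in $\mathbb E^4$. For $n=3$ it always holds, because $U\in L^p_{\rm loc}$ for all $p<3$.

We shall need the function

$$
T(y)=\int d^ny'\,A(y')\min\big(|y-y'|^{2-n},\,|y-y'|^{-n}\big).\tag{4.4}
$$

Since $A=O(|y|^{-2})$ at large $|y|$, $T$ is finite off $Z$ and tends to zero at infinity. By Young's inequality, $T\in L^p_{\rm loc}$ for some $p>2$. If a non-negative density has $x$-integral at most $A(y)$, then its convolution with $\Gamma$ has integral at most $CT(y)$ over any unit disc $\mathcal D$ in the $x$-plane.

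*The gradient bound.* Mollify $\varphi_i$ and $\rho_i$ radially on the scale $\mu$, to obtain $f_\mu$ and $J_\mu$. Solve (3.8) at $t=1$ among functions independent of $\theta$. Until we take the limit, $g$, $\ell$ and $\chi$ refer to this solution, and all constants are independent of $\mu$.

The vector $u=(\mu-\Delta)^{-1}\partial f_\mu+\partial\chi$ is bounded and satisfies

$$
\partial_au_b=\gamma_{ab},\qquad(L-\mu)u=-\partial f_\mu .
$$

Let $h_i(e)=\max_{m\in P_i}e\cdot m$, and let $U_i^\mu=(\mu-\Delta_y)^{-1}\rho_i^\mu$. We have $0\le U_i^\mu\le U_i$, because $U_i$ is superharmonic. For each unit vector $e$,

$$
(L-\mu)\Big(e\cdot u-\sum_ih_i(e)U_i^\mu\Big)=\sum_i\big(h_i(e)-e\cdot\partial\varphi_i^\mu\big)\rho_i^\mu\ge0 .
$$

By the maximum principle, $u(x,y)$ lies in the polygon $\sum_iU_i^\mu(y)P_i$. At fixed $y$, $u$ is the gradient of a convex function, so $\int d^2x\det\gamma$ is the area of its image. We conclude that

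$$
\int_{\mathcal D}d^2x\,{\rm tr}\,\gamma\le CU,\qquad\int d^2x\,\det\gamma\le A,\qquad\int_{\mathcal D}d^2x\,\chi\le CT .\tag{4.5}
$$

Note also that $\chi\ge0$.

We need a gradient bound near every point $(x_0,y_0)\notin S$, including those at which $U(y_0)$ is infinite. Near such a point, for small $\mu$, we have $J_\mu=0$ and $0\le\ell\le C$. Thus $\chi+C|x-x_0|^2$ is non-negative and convex in $x$. Put

$$
W_r(y)=1+\int_{|x-x_0|<r}d^2x\,\chi .
$$

A non-negative convex function and its gradient are bounded on a disc by its integral over a larger disc. On any smaller disc we can therefore write $g=\partial\partial K$ with $|\partial K|\le CW_r$, and the integral of $H$ over that disc is at most $CW_r^2$.

Now (3.8) gives $-\Delta_y\chi=H-1-{\rm tr}\,\ell-\mu\chi\le H$. Integrating against a cutoff $\zeta(x)$, we find

$$
-\Delta_y\int d^2x\,\zeta\chi\le CW_r^2 .
$$

Suppose that $W_r$ is bounded in $L^p$ near $y_0$, with $p>2$. Comparison with the Newtonian potential of $W_r^2$ then bounds $W_{r'}$, for $r'<r$ and on a smaller ball, in every $L^{p'}$ with $1/p'>2/p-2/n$. By (4.5) we can start from some $p>2\ge n/2$. The positive quantity $2/n-1/p$ nearly doubles at each step, so finitely many steps reach $p'=\infty$. Hence $|\partial K|\le M$ on a fixed ball about $(x_0,y_0)$, with $M$ independent of $\mu$.

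*The interior bound.* We next show that this bounds $g$ itself. For real $g$ and real $e$ the two squares in (3.5) cancel, so $L_ev\ge0$ on the ball. Let $0\le\zeta\le1$ be a cutoff on the ball with $|\nabla\zeta|\le1/d$, where $d\le1$. Multiply by $\zeta^4v^{p-1}$ with $p\ge2$, integrate by parts, and average over the direction of $e$. Denoting this average by brackets, we obtain

$$
\begin{aligned}
(p-1)\int\zeta^4\big\langle v^{p-2}|\nabla v|_L^2\big\rangle\le{}&4\int\zeta^3\big\langle v^{p-1}|\nabla v|_L\big\rangle|\nabla\zeta|_L\\
&+8\int\zeta^3\,\big|\langle w\,v^{p-1}\partial v\rangle\big|\,|\nabla\zeta| .
\end{aligned}\tag{4.6}
$$

At any given point, choose axes with $g={\rm diag}(\lambda,\lambda_2)$ and $\lambda\ge\lambda_2\ge1$, and let $e=(\cos\alpha,\sin\alpha)$. Then

$$
\begin{gathered}
v=\lambda\cos^2\alpha+\lambda_2\sin^2\alpha,\qquad w=(\lambda_2-\lambda)\cos\alpha\sin\alpha,\\
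\nabla v=\cos^2\alpha\,\nabla g_{11}+2\cos\alpha\sin\alpha\,\nabla g_{12}+\sin^2\alpha\,\nabla g_{22},\\
|\nabla g|_L^2=|\nabla_yg|^2+\lambda_2|\partial_1g|^2+\lambda|\partial_2g|^2 .
\end{gathered}
$$

In the last average in (4.6), terms odd in $\alpha$ drop out. What remains is proportional to $\partial g_{12}=(\partial_2g_{11},\partial_2g_{12})$. Only $\partial_2g$ occurs, so the average is at most $\lambda^p|\partial_2g|\le\lambda^{p-1/2}|\nabla g|_L$. This gain of half a power of $\lambda$ is the reason for averaging. Since $|\nabla\zeta|_L\le\lambda^{1/2}/d$, the whole right-hand side of (4.6) is at most $Cd^{-1}\int\zeta^3\lambda^{p-1/2}|\nabla g|_L$.

On the left we keep only the arc $|\alpha|\le p^{-1/2}$, where $v^{p-2}\ge\lambda^{p-2}/4$. For a symmetric matrix $B$, the quantity $B(e,e)/\cos^2\alpha$ is a quadratic polynomial in $\tan\alpha$. Rescaling the arc shows that the integral of $B(e,e)^2$ over it is at least $C^{-1}p^{-5/2}|B|^2$. The Cauchy–Schwarz inequality now gives

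$$
I\equiv\int\zeta^4\lambda^{p-2}|\nabla g|_L^2\le Cp^3d^{-2}\int\zeta^2\lambda^{p+1}.\tag{4.7}
$$

To remove the extra power of $\lambda$, use $\lambda\le\partial_a\partial_aK$ and integrate by parts. With $Y$ the integral of $\lambda^p$ over the support of $\zeta$,

$$
\int\zeta^2\lambda^{p+1}\le M\int|\partial(\zeta^2\lambda^p)|\le M\big(p\,I^{1/2}Y^{1/2}+2Y/d\big).
$$

Thus $I\le Cp^8d^{-4}Y$, where $C$ now depends on $M$. Sobolev's inequality for $\zeta^2\lambda^{p/2}$ yields

$$
\|\lambda\|_{L^{p(n+2)/n}(B_r)}\le\big(Cp^{10}d^{-4}\big)^{1/p}\,\|\lambda\|_{L^p(B_{r+d})}.\tag{4.8}
$$

Moser iteration of (4.8), followed by the usual interpolation [17, ch. 4], bounds $\lambda$ on a smaller ball by its $L^1$ norm. That norm is at most $\int\partial_a\partial_aK\le CM$. The local estimates of section 3 then bound all derivatives of $g$. These bounds are uniform over all unit balls at distance at least 2 from $S$.

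*The limit.* A subsequence now converges smoothly off $S$ as $\mu\to0$. Since $Z$ has zero volume, (4.5) and dominated convergence in $y$ show that $\gamma$ and $\det\gamma$ converge in $L^1_{\rm loc}$. The limit therefore has property (a), and it obeys the first two bounds in (4.5).

We claim that it has the representation

$$
\gamma=\Gamma*J+\partial\partial\chi,\qquad\chi=\Gamma*\det\gamma .\tag{4.9}
$$

By (2.6), $\gamma-\Gamma*J-\partial\partial\chi$ is harmonic. The mass of $J$ in a ball of radius $R$ is $O(R)$, and $\int_{\mathcal D}\chi\le CT$. Hence the smoothed means of the last two terms over large balls tend to zero. As $\gamma\ge0$, the harmonic matrix is non-negative, and so constant. Letting $|y|\to\infty$ shows that the constant is zero. The same argument gives (4.9) for any solution with properties (a)–(c).

Write $\chi=\chi_{\rm in}+\chi_{\rm out}$, according to whether the source point has $|y'|<R$ or $|y'|>R$. The first part is the potential of a finite measure. The second has uniformly small means over unit balls when $R$ is large. Thus $\chi\to0$ in $L^1$ on unit balls receding from $S$. On these balls $\Gamma*J\to0$ as well, while the derivatives of $\gamma$ stay bounded. This proves (b).

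Now fix $y\notin Z$. By (4.9), $\gamma$ is the Hessian of a convex function $\psi+\chi$, where $\partial\psi=\Gamma*\partial f$. The slope of $\psi$ at infinity in the direction $e$ is $\sum_iU_i(y)h_i(e)$. The function $\chi$ is non-negative with bounded means over unit discs, so $\psi+\chi$ has the same slopes. The closure of its gradient image is therefore the whole polygon $\sum_iU_i(y)P_i$, which proves (c).

It also follows that $|\partial\chi|\le CU$. Together with $\int_{\mathcal D}\chi\le CT$, this gives

$$
\sup_x\chi\le C\big(T+T^{1/3}U^{2/3}\big).\tag{4.10}
$$

*Uniqueness.* Let $g,g'$ both satisfy (a)–(c), and put $k=\chi-\chi'$ and $\bar g=(g+g')/2$. By (4.9),

$$
-\Delta_yk=H-H'=\bar g\circ\partial\partial k,
$$

and this function is locally integrable. Fix $t>0$. Let $\Phi$ be smooth and convex, zero on $(-\infty,t]$ and positive beyond, with $\Phi'\le1$. Use Kato's inequality in $y$, and integrate by parts twice in $x$ on the smooth slices $y\notin Z$. For any cutoff $\eta(x)\ge0$ this gives

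$$
\Delta_y\int d^2x\,\eta\,\Phi(k)\ge-\int d^2x\,\Phi(k)\;\bar g\circ\partial\partial\eta .\tag{4.11}
$$

The function $\mathcal M(y)=\int d^2x\,\Phi(k)$ is locally integrable. Indeed, $\chi_{\rm out}\le CR^{-2}$ for $|y|<R/2$, so $\Phi(k)\le\chi_{\rm in}$ there once $R$ is large. Moreover $\mathcal M$ vanishes for large $|y|$, by (4.10).

If $\eta$ cuts off on the scale $R$, the right-hand side of (4.11) is bounded in modulus by

$$
CR^{-2}\mathcal M+CR^{-1}\,U\sup_x\chi .
$$

We have $U\in L^p_{\rm loc}$ for all $p<2$, and $T\in L^p_{\rm loc}$ for some $p>2$. Hence $U\sup_x\chi$ is locally integrable, by (4.10) and Hölder's inequality. Letting $R\to\infty$, we see that $\mathcal M$ is subharmonic. Being non-negative and of compact support, it vanishes. Thus $k\le t$ for every $t>0$, and exchanging the two solutions gives $g=g'$.

## 5. Delocalization of junctions

A web with a vertex, placed at a single transverse point, has $A\propto G^2$. This is not locally integrable for $n\ge4$. We now show that there is then no solution.

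Let $f=Q\,\varphi(x)\delta(y)$ with $Q>0$. Let $x_0$ be a junction or a crossing, around which the gradients of $\varphi$ span a polygon of area $a>0$. Let $\mathcal D$ now be a disc about $x_0$ containing no other vertex. The source can be imposed either as a boundary condition or as a distribution, and we treat both.

**(III)** *Let $n\ge4$, and let $g$ be a smooth positive Hessian solving the source-free equation (2.2) for $x\in\mathcal D$ and $0<|y|<r_0$. Then neither of the following can hold.*

*(i) As $y\to0$, $g(\cdot,y)/G(y)$ tends weakly to $Q\,\partial\partial\varphi$ on $\mathcal D\setminus\{x_0\}$.*

*(ii) Both $g$ and $H$ are locally integrable up to $y=0$, and (2.2) holds there in the sense of distributions.*

Condition (i) prescribes the charge on each leg and says nothing about the vertex. We assume no rotational symmetry and no condition at infinity.

Suppose that (i) holds, and write $g=\partial\partial K$. After subtraction of affine functions, the convex functions $K/G$ converge to $Q\varphi$ on the punctured disc. By convexity they converge locally uniformly on the whole disc. Alexandrov's theorem [18, Lemma 1.2.3] states that Monge–Ampère measures converge weakly under locally uniform convergence of convex functions. Therefore

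$$
H(\cdot,y)/G(y)^2\to aQ^2\,\delta(x-x_0).\tag{5.1}
$$

Choose a test function $\eta$ on $\mathcal D$ with $\Delta_x\eta(x_0)=1$, and let $b(y)=\int d^2x\,\eta\,{\rm tr}\,g$. The convergence of $K/G$ gives $b=O(G)$. On the other hand, the trace of (2.2) gives

$$
-\Delta_yb=\int d^2x\,H\,\Delta_x\eta=\big(aQ^2+o(1)\big)G^2 .
$$

The spherical mean $\bar b(r)$ thus obeys $(r^{n-1}\bar b')'\le-C^{-1}r^{3-n}$ for small $r$. For $n\ge4$ this forces $r^{n-1}\bar b'\to+\infty$ as $r\to0$. Then $\bar b/G\to-\infty$, which contradicts $b=O(G)$.

Suppose instead that (ii) holds. For any test tensor $\eta^{ab}(x)$, the function $b=\int d^2x\,\eta^{ab}g_{ab}$ satisfies

$$
-\Delta_yb=c_\eta\,\delta(y)+\nu(y),\qquad c_\eta=Q\int d^2x\,\eta^{ab}\partial_a\partial_b\varphi ,
$$

with $\nu$ integrable on a small ball. The mean of $G*|\nu|$ over the sphere $|y|=r$ is $\int\min(G(r),G(y'))\,|\nu(y')|\,d^ny'$, which is $o(G(r))$ by dominated convergence. So the spherical mean of $|b/G-c_\eta|$ tends to zero.

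Applying this to a countable dense set of test tensors, we find that the convergence in (i) holds in measure on small spheres. So, therefore, does (5.1). The integral of $H$ over a fixed smaller disc then exceeds $aQ^2G^2/2$ on at least half of every small sphere. This contradicts the local integrability of $H$, and (III) is proved.

The solutions of section 4 show how the limit fails. Take $n=4$ and spread one web, with total weight $Q$, over the sphere $|y|=\varepsilon<1$. Let $\zeta(y)$ be a fixed cutoff equal to 1 on the unit ball. By (4.2), the non-linear term in $H-1={\rm tr}\,\gamma+\det\gamma$ has integral

$$
E=\int\zeta\det\gamma=\frac{Q^2\,{\rm area}(P)}{8\pi^2}\log\frac1\varepsilon+O(Q^2).\tag{5.2}
$$

Let $N(x)=\int d^4y\,\zeta\,(H-1)\ge0$. The vector $u=\Gamma*\partial f+\partial\chi$ satisfies $\Delta_yu+\partial H=-\partial f$ and $|u|\le CU$. Hence

$$
\partial N=-Q\,\partial\varphi-\int d^4y\;u\,\Delta_y\zeta ,
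$$

and $|\partial N|\le CQ$ uniformly in $\varepsilon$. The integral of $N$ over any disc of radius $R$ is at most $E+CQR$.

If $N=N_*$ at some point, then $N\ge N_*/2$ on a disc of radius $N_*/2CQ$. Comparing these two statements gives $N_*\le C[(Q^2E)^{1/3}+Q]$. For small $\varepsilon$, a disc in the $x$-plane that contains half of $E$ must therefore have radius

$$
R\ge C^{-1}\big(Q\log(1/\varepsilon)\big)^{1/3}.\tag{5.3}
$$

As the web is squeezed in the transverse space, the field of its junctions spreads without limit along the plane of the web. This is a non-linear counterpart of the delocalization found in [8].

## 6. Dyonic webs as membrane-fivebrane intersections

The D=8 theory is also a consistent truncation of D=11 supergravity on a three-torus [3], with

$$
ds^2_{(11)}=({\rm Im}\,\tau)^{-1/3}ds^2_{(8)}+({\rm Im}\,\tau)^{2/3}ds^2(\mathbb E^3).
$$

The D=11 4-form is the D=8 one plus a fixed multiple of $d\,{\rm Re}\,\tau\wedge\epsilon(\mathbb E^3)$. Each $n=4$ solution of section 4 therefore lifts to

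$$
\begin{aligned}
ds^2_{(11)}={}&g_{11}^{1/3}H^{-2/3}\big[ds^2(\mathbb M^2)+g_{ab}\,dx^adx^b\big]\\
&+g_{11}^{1/3}H^{1/3}ds^2(\mathbb E^4)+g_{11}^{-2/3}H^{1/3}ds^2(\mathbb E^3).
\end{aligned}\tag{6.1}
$$

Edges along $x^1$ are membranes, edges along $x^2$ are five-branes, and oblique edges are the $(2|2,5)$ bound states of [3]. Thus (6.1) describes membranes ending on five-branes and bending them. These are the configurations of [13], smeared over three five-brane directions. Reduction along one of these directions gives the IIA string-frame fields

$$
ds^2_{(10)}=ds^2_{(8)}+\frac{H^{1/2}}{g_{11}}\,ds^2(\mathbb E^2),\qquad e^{4\phi}=\frac{H}{g_{11}^2},\tag{6.2}
$$

which describe webs of the membrane/4-brane bound states of [2].

Two other values of $n$ have a IIB interpretation in which nothing is smeared [7]. For $n=7$, the real form of (2.2) governs webs of (p,q) strings, and (III) shows that it has no fully localized string junction. For $n=3$ it governs webs of (p,q) five-branes. Taking $\rho=Q\,\delta(y)$ in (II) gives a fully localized, asymptotically flat solution for every such web with finitely many edges.

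We have not determined the singularity structure on $S$. In particular, we have not shown that the five-brane solutions approach the $AdS_6$ geometries of [11] at a vertex. Results (II) and (III) also assume independence of $\theta$. For 3-branes localized on the torus we have proved existence and uniqueness at every non-zero thickness, but the limit of zero thickness remains open.

## References

[1] E. Witten, hep-th/9507121; E. Verlinde, hep-th/9506011.

[2] M.B. Green, N.D. Lambert, G. Papadopoulos and P.K. Townsend, *Dyonic p-branes from self-dual (p+1)-branes*, hep-th/9605146.

[3] J.M. Izquierdo, N.D. Lambert, G. Papadopoulos and P.K. Townsend, *Dyonic membranes*, hep-th/9508177.

[4] O. Aharony, A. Hanany and B. Kol, hep-th/9710116; A. Sen, hep-th/9711130.

[5] A. Fayyazuddin and D.J. Smith, *Localized intersections of M5-branes and four-dimensional superconformal field theories*, hep-th/9902210.

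[6] A. Gomberoff, D. Kastor, D. Marolf and J. Traschen, *Fully localized brane intersections – the plot thickens*, hep-th/9905094.

[7] O. Lunin, *Brane webs and 1/4-BPS geometries*, arXiv:0802.0735.

[8] D. Marolf and A. Peet, *Brane baldness vs. superselection sectors*, hep-th/9903213.

[9] J. McOrist and A.B. Royston, *T-dualising the deformed and resolved conifold*, arXiv:1107.5895, appendix A.

[10] J. Bardzell, K. Federico, D. Smith and T. Wrase, *On the absence of supergravity solutions for localized, intersecting sources*, arXiv:2403.09873.

[11] E. D'Hoker, M. Gutperle and C.F. Uhlemann, *Warped $AdS_6\times S^2$ in Type IIB supergravity II*, arXiv:1703.08186.

[12] I. Bena, R. Dulac, D. Toulikas and N.P. Warner, *Scaling brane intersections: CFT's from multi-dimensional spikes*, arXiv:2612.23138.

[13] I. Bena, A. Houppe, D. Toulikas and N.P. Warner, *Maze topiary in supergravity*, arXiv:2312.02286.

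[14] T.C. Collins, *$C^{2,\alpha}$ estimates for nonlinear elliptic equations of twisted type*, arXiv:1501.06455; see also J. Streets and M. Warren, arXiv:1410.2911.

[15] D. Gilbarg and N.S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer (1983).

[16] N.V. Krylov, *Lectures on Elliptic and Parabolic Equations in Hölder Spaces*, AMS (1996).

[17] Q. Han and F. Lin, *Elliptic Partial Differential Equations*, 2nd ed., AMS (2011).

[18] C.E. Gutiérrez, *The Monge–Ampère Equation*, Birkhäuser (2001).
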